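\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{condition}{Ray condition}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Shear modulus from a single pressure wave]{Unique determination of the
shear modulus by a single incident pressure wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fixed angle inverse scattering problem for an isotropic elastic
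medium in three dimensions. Assuming that the density is known and the speed of
pressure waves is constant, we prove that the response to one plane pressure
wave, recorded for a finite time on any open set outside the scatterer,
determines the shear modulus among all smooth ones. The shear speed is subject
to no smallness, convexity or non-trapping condition. The same holds for a known
variable pressure speed, provided the incident front passes the scatterer before
it forms caustics.

The proof rests on the conversion of pressure waves into shear waves. The
converted wave satisfies an oblique derivative condition on the pressure front,
and this condition yields a Carleman estimate in which the geometry of the shear
rays plays no role.
\end{abstract}
\maketitle

\section{Introduction}

We study the problem of finding the shear modulus of an elastic medium from its
response to a single incident wave. This coefficient is the target of
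elastography. In soft tissue the density and the speed of sound vary little,
while the shear modulus varies by orders of magnitude \cite{Sarvazyan}. The
displacement $u(t,x)$, $x\in\R^3$, satisfies the Lam\'e system
\begin{equation}\label{E:lame}
\cL u\equiv u_{tt}-\rho^{-1}\dv\cT(u)=0,\qquad
\cT(u)=\lambda(\dv u)I+\mu(\nabla u+\nabla u^{\top}),
\end{equation}
where $\rho(x)$ is the density and $\mu(x)$ is the shear modulus. We use the
pressure modulus $M=\lambda+2\mu$ in place of $\lambda$. The squares of the
pressure and shear speeds are
\[
a=M/\rho,\qquad b=\mu/\rho .
\]
All coefficients are assumed to be $C^\infty$, with $\rho>0$ and $0<\mu<3M/4$
(positivity of the elastic energy). Outside a compact subset of the open ball
$B=B(0,R)$ they take the known constant values $\rho=M=1$, $\mu=\mu_0$. The
medium is probed by the plane pressure wave
\begin{equation}\label{E:incident}
u(t,x)=H(t-x_3)e_3,\qquad t<-R,
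\end{equation}
where $H$ is the Heaviside function. Receivers occupy a non-empty open set
$O\subset\R^3\setminus\overline B$, which may be arbitrarily small. We are
concerned with uniqueness in

\begin{problem}\label{P:time}
(One incident pulse). Given $\rho$ and $M$, find $\mu$ from the values on
$(-\infty,T)\times O$ of the solution of \eqref{E:lame}, \eqref{E:incident}.
\end{problem}

For $k>0$, let $\hat u=e^{ikx_3}e_3+\hat u^{\mathrm{sc}}$ solve
$\dv\cT(\hat u)+k^2\rho\hat u=0$, with $\hat u^{\mathrm{sc}}$ satisfying the
Kupradze radiation condition. The time-harmonic version of the question is

\begin{problem}\label{P:freq}
(Fixed angle scattering). Given $\rho$ and $M$, find $\mu$ from the pressure and
shear far field patterns of $\hat u^{\mathrm{sc}}$, known for an interval of
frequencies and an open set of observation directions.
\end{problem}

Both problems are formally determined: the far field data depend on three
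variables, and so does $\mu$. Our one geometric assumption involves only the
known coefficients. For $y\in\R^2$ let $t\mapsto\Theta(y,t)$ be the pressure ray,
i.e.\ the geodesic of $a^{-1}dx^2$, such that $\Theta(y,t)=(y,t)$ for $t<-R$.

\begin{condition}
For some $T_0$, the map $\Theta$ is a diffeomorphism of $\R^2\times(-\infty,T_0)$
onto an open set $V$ containing $\overline B$.
\end{condition}

If the pressure speed is constant, as in the usual model of soft tissue, then
$\Theta$ is the identity and the condition holds automatically. It also holds
when $a$ is close to $1$ in $C^2$.

Much is known when infinitely many sources are available. The dynamic
Dirichlet-to-Neumann map determines both speeds under a convex foliation
condition \cite{SUV}. Global uniqueness results for the static map, and for the
fixed frequency and finite time maps, have recently appeared in
\cite{OpenAI,DDDZ}. The shear modulus can also be found from displacements
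measured inside the body, see for example \cite{MY}.

For finitely many boundary measurements the main tool is the method of Bukhgeim
and Klibanov \cite{BK}, applied to the Lam\'e system in \cite{INY,IIY,BY}. It
requires an initial displacement that is non-degenerate throughout the unknown
region, which excludes a medium at rest probed from outside. It also requires a
pseudoconvex weight, and hence restricts the rays of the unknown medium
(cf.\ \cite{SU13}).

Fewer results are available for a medium initially at rest. For the scalar wave
equation with a potential, Stefanov \cite{St} proved generic uniqueness from
fixed angle data. Rakesh and Salo \cite{RS} proved uniqueness from two plane
waves with opposite directions; with one wave, the three-dimensional problem is
open. For coefficients of the principal part there are results for sound speeds
close to a constant \cite{MPS}, rigidity theorems in which one of the two media
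is homogeneous \cite{ORS1}, and uniqueness from finitely many plane waves
together with complementary solutions \cite{ORS2}. In elasticity, fixed angle
Born approximations of a zero order term are studied in \cite{BCV}. The work
closest to ours is \cite{LMOSZ}, where the method of \cite{RS} is applied to the
problem linearized at a homogeneous medium. For isotropic perturbations it uses
one direction of incidence, with both a pressure and a shear wave. We are not
aware of a global uniqueness theorem for the nonlinear Problems \ref{P:time} and
\ref{P:freq}.

In this paper we prove that, under the ray condition, each of the two problems
has at most one solution (Theorem~\ref{T:main} and Corollary~\ref{C:far}). In
Problem~\ref{P:time} the time $T$ is explicit, and depends on $\mu$ only through
a lower bound. Neither of the two moduli being compared has to be close to a
known one, and their shear rays may have conjugate points or be trapped. In
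Section~\ref{S:prelim} we describe the forward solution and outline the
argument. The converted wave is analyzed in Section~\ref{S:converted}, and the
Carleman estimates are derived in Section~\ref{S:carleman}. The last section
contains the uniqueness theorems.

\section{Elastic waves behind the pressure front}\label{S:prelim}

\subsection{Notation}
The ray condition is assumed from now on. Let $(y(x),\tau(x))$ be the inverse of
$\Theta$. By the Gauss lemma the velocity of the rays is $a\nabla\tau$, so that
\[
a|\nabla\tau|^2=1,\qquad \nabla\tau\cdot\nabla y_j=0 .
\]
We set
\[
\partial_\tau=a\nabla\tau\cdot\nabla,\quad
\omega=\frac{\nabla\tau}{|\nabla\tau|},\quad
\Pi=I-\omega\otimes\omega,\quad \nabla^\perp=\Pi\nabla,\quad
\beta=\frac ba\in(0,1),
\]
and $\Box_c=\partial_t^2-c\Delta$ for $c=a,b$. The symbol $\nabla$ always denotes
the gradient in $x$ at fixed $t$. We write $s=t-\tau(x)$, so that the pressure
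front is $\Gamma=\{s=0\}$. If $z$ is smooth in $\{s\ge0\}$, its trace on $\Gamma$
is denoted by $[z](x)=z(\tau(x),x)$. Finally,
\begin{equation}\label{E:Sigma}
\cT(u)=M(\dv u)I+\mu\Sigma(u),\qquad
\Sigma(u)\equiv\nabla u+\nabla u^\top-2(\dv u)I .
\end{equation}

\subsection{The progressing wave}
The following lemma is the classical ray expansion \cite{KK}. We include the
proof because we need to know that the leading amplitude does not depend on
$\mu$.

\begin{lemma}\label{L:forward}
For $t<T_0$ the solution of \eqref{E:lame}, \eqref{E:incident} is supported in
$\{x\in V:\tau(x)\le t\}$ and has the form $u=H(s)U$, with $U$ smooth in
$\{s\ge0\}$. Moreover $[U]=A\omega$, where the function $A>0$ depends only on
$\rho$ and $M$.
\end{lemma}

\begin{proof}
For a vector field $U(x)$ and a distribution $h(s)$ one has
\[
\rho\cL(hU)=h''\rho(1-\beta)\Pi U+h'\mathcal MU-h\dv\cT(U),
\]
where
\[
\mathcal MU=\dv\cT_0(U)+\cT(U)\nabla\tau,\qquad
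\cT_0(U)=\lambda(\nabla\tau\cdot U)I
+\mu(\nabla\tau\otimes U+U\otimes\nabla\tau).
\]
Since $U\cdot\cT(U)\nabla\tau=\cT_0(U):\nabla U$, we have
$U\cdot\mathcal MU=\dv(\cT_0(U)U)$. For $U=A\omega$ the right-hand side is
$\dv(MA^2\nabla\tau)$, and therefore
\begin{equation}\label{E:transport}
\omega\cdot\mathcal M(A\omega)=2\rho\,\partial_\tau A+A\dv(M\nabla\tau).
\end{equation}
The series $\sum_{j\ge0}U_j(x)s_+^j/j!$ is a formal solution if
\[
\rho(1-\beta)\Pi U_j+\mathcal MU_{j-1}-\dv\cT(U_{j-2})=0,\quad j\ge0,
\qquad U_{-1}=U_{-2}=0 .
\]
The part of the $j$th equation orthogonal to $\omega$ gives $\Pi U_j$. By
\eqref{E:transport}, the $\omega$ component of the next equation is a linear
ordinary differential equation for $\omega\cdot U_j$ along the rays. We solve
these equations with $U_0=e_3$ and $U_j=0$, $j\ge1$, for $\tau\le-R$. The same
values then persist for $|y|\ge R$. In particular $U_0=A\omega$, where $A>0$ is
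obtained by equating \eqref{E:transport} to zero. This equation does not contain
$\mu$.

By Borel's lemma there is a smooth $U^\sharp(s,x)$ with
$\partial_s^jU^\sharp(0,x)=U_j(x)$, equal to $e_3$ where $\tau\le-R$ or
$|y|\ge R$. Extend $H(s)U^\sharp$ by zero to $x\notin V$. For $t<T_0$ the function
$\cL(HU^\sharp)$ is smooth and supported in $\{-R\le\tau\le t,\ |y|\le R\}$. Hence
$z=u-HU^\sharp$, which vanishes for $t<-R$, is smooth. The Cauchy--Schwarz
inequality for the elastic energy, together with $M|\nabla\tau|^2=\rho$, gives
\[
2|z_t\cdot\cT(z)\nabla\tau|\le\rho|z_t|^2+\cT(z):\nabla z .
\]
Thus the energy of $z$ in the complement of $\{\tau\le t\}$ does not increase
with $t$, and $z=0$ there.
\end{proof}

\subsection{Equations for the divergence and the curl}
It is well known that the Lam\'e system can be reduced to wave equations coupled
through first order terms \cite{EINT}. We need a version in which the shear
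equation contains no derivatives of the divergence. The letter $L$ will stand for
various differential operators in $x$, of order at most one, with smooth matrix
coefficients independent of $t$.

\begin{lemma}\label{L:system}
There is a smooth vector field $\kappa(x)$ with the following property. If
$\cL w=F$ in the sense of distributions, $D=\dv w$ and $W=\curl w$, then
\begin{align}
\Box_bw&=(a-b)\nabla D+Lw+F,\label{E:w}\\
\Box_aD&=LD+LW+Lw+\dv F,\label{E:D}\\
\Box_b(W-\kappa\times w)&=LW+Lw+\curl F-\kappa\times F.\label{E:Z}
\end{align}
\end{lemma}

\begin{proof}
We have $\dv\Sigma(w)=\Delta w-\nabla D=-\curl W$. By \eqref{E:Sigma},
\[
w_{tt}=a\nabla D-b\curl W+\rho^{-1}\bigl(D\nabla M+\Sigma(w)\nabla\mu\bigr)+F,
\]
which gives \eqref{E:w}. Next,
\[
\Sigma(w)\nabla\mu=2\nabla(\nabla\mu\cdot w)-\nabla\mu\times W
-2D\nabla\mu-2(\nabla^2\mu)w .
\]
Hence there are smooth vector fields $\alpha_1,\alpha_2,\alpha_3$ and a smooth
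matrix $\alpha_4$ such that
\[
w_{tt}=a\nabla D-b\curl W+\nabla(\alpha_1\cdot w)+D\alpha_2
+\alpha_3\times W+\alpha_4w+F .
\]
Taking the divergence and using
$\Delta(\alpha_1\cdot w)=\alpha_1\cdot(\nabla D-\curl W)+Lw$, we get
\eqref{E:D}. Taking the curl, we get
\[
\Box_bW=(\nabla a-\alpha_2)\times\nabla D+LW+Lw+\curl F .
\]
By \eqref{E:w},
$\Box_b(\kappa\times w)=(a-b)\kappa\times\nabla D+Lw+\kappa\times F$. So
\eqref{E:Z} holds with $\kappa=(\nabla a-\alpha_2)/(a-b)$.
\end{proof}

\subsection{Outline of the argument}
Let $u$ and $\tilde u$ correspond to shear moduli $\mu$ and $\tilde\mu$, with the
same $\rho$, $M$ and $\mu_0$. The symbols $\cL$, $b$, $\beta$, $\kappa$ refer to
$\mu$. From now on
\begin{equation}\label{E:difference}
f=\mu-\tilde\mu,\qquad w=u-\tilde u,\qquad\text{so that}\quad
\cL w=F\equiv\rho^{-1}\dv\bigl(f\,\Sigma(\tilde u)\bigr).
\end{equation}
The front $\Gamma$ is characteristic for $\Box_a$, but spacelike for $\Box_b$.
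For the shear waves, \eqref{E:difference} is therefore an inverse source problem
with Cauchy data on $\Gamma$, much as in thermoacoustic tomography. Heuristically,
the front emits shear waves in pairs, and at least one wave of each pair moves
towards larger values of $\tau$. As in thermoacoustic tomography with partial
data \cite{SU09}, it should be enough to observe one wave of the pair. The proof
turns this into three steps:
\begin{enumerate}
\item Show that the trace of the shear part of $w$ on $\Gamma$ is essentially
$\nabla\tau\times\nabla f$, and that its Cauchy data satisfy a first order
relation;
\item Prove a Carleman estimate in which this relation makes the boundary term on
$\Gamma$ positive;
\item Apply the estimate near the point where the front leaves the support of
$f$.
\end{enumerate}

\section{The converted wave and its traces on the front}\label{S:converted}

Fix $s_0>0$ such that $\tau+s_0<T_0$ on $\overline B$. In this section
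$x\in\overline B$ and $s\le s_0$. We write $\ell_jf$ for any linear combination of
$f$ and its derivatives of order at most $j$, with coefficients that are smooth
in $\{s\ge0\}$. The coefficients may depend on both media. We also set
\[
\Phi=|\nabla\nabla^\perp f|+|\nabla f|+|f|,\qquad
\cB z=(1-\beta)[z_t]+(1+\beta)\partial_\tau[z].
\]
Note that $\Phi$ does not contain the second derivative of $f$ along the rays.

By Lemma~\ref{L:forward}, $w$ is smooth in $\{s\ge0\}$, vanishes in $\{s<0\}$, and
$[w]=0$. In particular $D=\dv w$ and $W=\curl w$ contain no delta functions. Let
$\partial_t^{-1}$ denote integration in time from $-\infty$, and let
$v=\partial_t^{-1}w$.

\begin{prop}\label{P:front}
There are a vector field $q$ and a function $q'$, smooth in $\{s\ge0\}$, such that
\[
Y=W-\kappa\times w+qf,\qquad E=\dv v+q'f
\]
and $v$ satisfy, for $0<s<s_0$,
\begin{align}
|\Box_bY|&\le C(|\nabla W|+|\nabla w|+|w|+\Phi),\label{E:ineqY}\\
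|\Box_aE|&\le C(|\nabla E|+|\nabla\curl v|+|\nabla v|+|v|+\Phi),\label{E:ineqE}\\
|\Box_bv|&\le C(|\nabla E|+|\nabla v|+|v|+|\nabla f|+|f|).\label{E:ineqv}
\end{align}
On the front, $[v]=[v_t]=0$, $[E]=\ell_0f$, $[W]=\ell_1f$, and
\begin{equation}\label{E:traces}
[Y]=-\frac{A_1}{1-\beta}\,\nabla\tau\times\nabla f+\ell_0f,\qquad
\cB Y=\ell_1f,
\end{equation}
where $A_1=2A|\nabla\tau|/\rho>0$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:forward}, $\tilde u=H(s)\tilde U$ with $[\tilde U]=A\omega$. Thus
\[
\Sigma(\tilde u)=2A|\nabla\tau|\,\Pi\,\delta(s)+H(s)\Sigma(\tilde U).
\]
Since $\Pi\nabla\tau=0$, no $\delta'$ term appears in $F$, and
\begin{equation}\label{E:F}
F=g(x)\delta(s)+H(s)\ell_1f,\qquad g=A_1\nabla^\perp f+\ell_0f .
\end{equation}
Put $p=\nabla\tau\times g=A_1\nabla\tau\times\nabla f+\ell_0f$. The second order
terms in $\curl g$ and in $\partial_\tau p$ are the same, namely
$A_1\,\omega\times(\nabla^2f)\omega$. Hence
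\begin{equation}\label{E:curlF}
\curl F=-p\,\delta'(s)+(\partial_\tau p+\ell_1f)\,\delta(s)+H(s)\ell_2f .
\end{equation}

In the variables $(s,x)$ the operator $\Box_b$ takes the form
$(1-\beta)\partial_s^2+(2\beta\partial_\tau+b\Delta\tau)\partial_s-b\Delta$.
Therefore, for smooth $z$,
\[
\Box_b(Hz)=(1-\beta)[z]\delta'
+\bigl((1-\beta)[z_t]+2\beta\partial_\tau[z]+b(\Delta\tau)[z]\bigr)\delta
+H\Box_bz .
\]
Apply this to $Z=W-\kappa\times w$ and compare with \eqref{E:Z}. The term $Lw$
contains no delta function, and the singular part of $LW$ is $\delta(s)$ times a
smooth matrix applied to $[W]=[Z]$. By \eqref{E:F} and \eqref{E:curlF}, the
coefficients of $\delta'$ give $(1-\beta)[Z]=-p$. In particular $[W]=\ell_1f$. The
coefficients of $\delta$ then give
\[
(1-\beta)[Z_t]+2\beta\partial_\tau[Z]=\partial_\tau p+\ell_1f
=-(1-\beta)\partial_\tau[Z]+\ell_1f .
\]
So $Z$ satisfies both relations \eqref{E:traces}. They are preserved when a term
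$qf$ is added.

Behind the front, \eqref{E:Z} reads $\Box_bZ=LW+Lw+\ell_2f$. The matrix
$\Pi\nabla^2f$ and its transpose are $O(\Phi)$. It follows that
$\nabla^2f=(\Delta f)\,\omega\otimes\omega+O(\Phi)$, so
$\ell_2f=bq\,\Delta f+O(\Phi)$ for some smooth $q$. Since
$\Box_b(qf)=-bq\,\Delta f+\ell_1f$, this $q$ gives \eqref{E:ineqY}.

Finally, $\cL v=\partial_t^{-1}F=H(s)\ell_1f$. Equation \eqref{E:D} for $v$ shows
that behind the front
\[
\Box_a\dv v=L\dv v+L\curl v+Lv+\ell_2f .
\]
We remove the term with $\Delta f$ in the same way, by adding $q'f$, and obtain
\eqref{E:ineqE}. Equation \eqref{E:w} for $v$ gives \eqref{E:ineqv}. As $[v]=0$ and
$[v_t]=[w]=0$, all first derivatives of $v$ vanish on $\Gamma$, and $[E]=[q']f$.
\end{proof}

\section{Carleman estimates behind the front}\label{S:carleman}

Carleman estimates on one side of a wave front were used for fixed angle
scattering in \cite{RS}, and estimates with general boundary operators go back to
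\cite{Tataru}. Our weight decreases strictly in time. Its level sets then touch
the support of the solution only at a spacelike corner, where they can be bent
without any assumption on the rays; a related use of corners appears in
\cite{IK}. We give a direct proof of the estimates we need.

Given $\eps\in(0,1/4)$, $\Lambda\ge1$ and $\psi_0\in\R$, define
\[
\psi=\tau+\eps y_1,\qquad r=\psi-\psi_0,\qquad
\varphi=r+\Lambda r^2-\eps s,
\]
\[
\Omega=\{x\in B:-\eps/\Lambda<r<0\},\qquad
Q=\{(t,x):x\in\Omega,\ 0<s<s_0\}.
\]
A real function is called \emph{admissible} if it is smooth on
$\{x\in B,\ 0\le s\le s_0\}$ and vanishes for $x$ outside a compact subset of
$B\cap\{r\le0\}$. For functions $z(t,x)$, $h(x)$ and a large parameter $\sigma$ we
put
\begin{align*}
\|z\|^2&=\int_Qe^{2\sigma\varphi}|z|^2\,dt\,dx,&
\|z\|_1^2&=\|z_t\|^2+\|\nabla z\|^2+\sigma^2\|z\|^2,\\
|h|_0^2&=\int_\Omega e^{2\sigma[\varphi]}|h|^2\,dx,&
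|h|_1^2&=|\nabla h|_0^2+\sigma^2|h|_0^2 .
\end{align*}
On the faces $r=-\eps/\Lambda$ and $s=s_0$ of $Q$ we have
\[
\varphi\le-\gamma,\qquad\gamma\equiv\min\{(1-\eps)\eps/\Lambda,\ \eps s_0\}.
\]
When admissible functions are integrated by parts, these faces contribute terms
of size $O(\sigma^Ne^{-2\gamma\sigma})$ for some $N$. We call such terms
\emph{negligible}. The notation $P_1\lesssim P_2$ means that $P_1\le CP_2$ up to a
negligible term, for all large $\sigma$, with $C$ independent of $\sigma$.

\begin{prop}\label{P:carleman}
There are $\eps$ and $\Lambda$, independent of $\psi_0$, such that every
admissible $z$ satisfies
\begin{align}
\sigma\|z\|_1^2+\sigma|[z]|_1^2&\lesssim\|\Box_bz\|^2+\sigma|\cB z|_0^2,
\label{E:carlS}\\
\sigma\|z\|_1^2&\lesssim\|\Box_az\|^2+\sigma|[z]|_1^2.\label{E:carlP}
\end{align}
\end{prop}

\begin{proof}
Let $c=a$ or $c=b$. In the variables $(t,x)$, let
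$G=\operatorname{diag}(1,-c,-c,-c)$, and write $\ip{\xi}{\xi'}=G\xi\cdot\xi'$ for
covectors $\xi=(\xi_t,\xi_x)$. In this proof $d$ and $\dv$ act in all four
variables. On $Q$ we have
\begin{equation}\label{E:dphi}
d\varphi=\alpha\,d\psi-\eps\,ds=d\tau+O(\eps),\qquad
\varphi''=2\Lambda\,d\psi\otimes d\psi+O(1),
\end{equation}
where $\alpha=1+2\Lambda r\in[1-2\eps,1]$. Here and below, constants in
$O(\cdot)$ are independent of $\eps$, $\Lambda$, $\psi_0$ and $\sigma$, while
those in $O_\Lambda(\cdot)$ may depend on $\eps$ and $\Lambda$. Steps 1 and 4
require $\eps$ to be small, independently of $\Lambda$. Once $\eps$ is fixed,
$\Lambda$ is chosen in Step~2.

\emph{Step 1. An algebraic inequality.} For each small $\eps$ there are
$\theta,c_1>0$, independent of $\Lambda$ and $\psi_0$, such that on $Q$
\begin{equation}\label{E:algebra}
\ip{d\psi}{\xi}^2+\ip{d\varphi}{\xi}^2-\theta\ip{\xi}{\xi}\ge c_1|\xi|^2,\qquad
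\ip{d\psi}{d\varphi}^2+\theta\ip{d\varphi}{d\varphi}\ge c_1 .
\end{equation}
Indeed, suppose that $\xi\ne0$ and $\ip{d\psi}{\xi}=\ip{d\varphi}{\xi}=0$. Since
$\eps\neq0$, also $\ip{ds}{\xi}=0$. Therefore
\[
\xi_t=-c\nabla\tau\cdot\xi_x=\eps c\nabla y_1\cdot\xi_x,
\]
and $\ip{\xi}{\xi}<0$ if $\eps$ is small. The first inequality follows, for small
$\theta$, by compactness of the set
$\{x\in\overline B,\ 1-2\eps\le\alpha\le1,\ |\xi|=1\}$. The second holds for small
$\theta$ because $\ip{d\psi}{d\varphi}=-c/a+O(\eps)$.

\emph{Step 2. The interior estimate.} Put
\[
\zeta=e^{\sigma\varphi}z,\quad\xi=d\zeta,\quad\eta=\sigma\zeta,\quad
X=G\,d\varphi,\quad n=\ip{d\varphi}{d\varphi},\quad\nu=\dv X-4\Lambda\theta .
\]
Then $X\zeta=\ip{d\varphi}{\xi}$ and
$e^{\sigma\varphi}\Box_cz=S+S'+O_\Lambda(|\xi|+|\eta|)$, where
\[
S=\dv(G\xi)+\sigma^2n\zeta,\qquad S'=-\sigma(2X\zeta+\nu\zeta).
\]
Expanding the divergence of the vector field
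\[
J=(2X\zeta+\nu\zeta)\,G\xi-(\ip{\xi}{\xi}-n\eta^2)X
\]
gives the identity
\[
\sigma^{-1}SS'=-\dv J+2\ip{\xi}{d(X\zeta)}-X\ip{\xi}{\xi}+(Xn)\eta^2
-4\Lambda\theta(\ip{\xi}{\xi}-n\eta^2)+\zeta\ip{d\nu}{\xi}.
\]
The second derivatives of $\zeta$ cancel in the two terms that follow $\dv J$. By
\eqref{E:dphi},
\[
2\ip{\xi}{d(X\zeta)}-X\ip{\xi}{\xi}=4\Lambda\ip{d\psi}{\xi}^2+O(|\xi|^2),\qquad
Xn=4\Lambda\ip{d\psi}{d\varphi}^2+O(1).
\]
Also, for $\sigma\ge4\Lambda$,
\[
S'^2\ge2\sigma^2(X\zeta)^2-\nu^2\eta^2
\ge8\Lambda\sigma\ip{d\varphi}{\xi}^2-\nu^2\eta^2 .
\]
Using \eqref{E:algebra}, we obtain
\[
(S+S')^2\ge2SS'+S'^2\ge-2\sigma\dv J
+\bigl(2\sigma(4\Lambda c_1-O(1))-O_\Lambda(1)\bigr)(|\xi|^2+\eta^2).
\]
Fix $\Lambda$ so large that $4\Lambda c_1-O(1)\ge1$, and integrate over $Q$. For
large $\sigma$ and some $c_2>0$ we get, up to a negligible term,
\begin{equation}\label{E:basic}
c_2\sigma\|z\|_1^2+2\sigma\int_\Omega j\,dx\le2\|\Box_cz\|^2,
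\end{equation}
where $j$ is the value on $\Gamma$ of
\[
J\cdot ds=(2\ip{d\varphi}{\xi}+\nu\zeta)\ip{ds}{\xi}
-\ip{d\varphi}{ds}(\ip{\xi}{\xi}-n\eta^2).
\]

\emph{Step 3. The boundary term for $c=a$.} On $\Gamma$ we have
$\xi=d[\zeta]+\xi_t\,ds$. Since $\ip{ds}{ds}=0$, the terms with $\xi_t$ cancel in
$j$. Thus $j=O_\Lambda(|\nabla[\zeta]|^2+\eta^2)$, and \eqref{E:basic} implies
\eqref{E:carlP}.

\emph{Step 4. The boundary term for $c=b$.} Put
$\xi_\parallel=a\nabla\tau\cdot\xi_x$ and $m=\xi_\parallel+\xi_t$. On $\Gamma$ we
have $m=\partial_\tau[\zeta]$ and $\Pi\xi_x=\nabla^\perp[\zeta]$. Furthermore,
\begin{gather*}
\ip{d\tau}{\xi}=-\beta\xi_\parallel,\qquad
\ip{ds}{\xi}=\xi_t+\beta\xi_\parallel,\qquad
\ip{d\tau}{ds}=-\ip{d\tau}{d\tau}=\beta,\\
\ip{\xi}{\xi}=\xi_t^2-\beta\xi_\parallel^2-b|\Pi\xi_x|^2 .
\end{gather*}
By \eqref{E:dphi},
$j=\beta j_0+\bigl(O(\eps)+O_\Lambda(\sigma^{-1})\bigr)(|\xi|^2+\eta^2)$, with
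\[
j_0=(1-\beta)\xi_\parallel^2-m^2+b|\Pi\xi_x|^2-\beta\eta^2 .
\]
The boundary operator enters through the quantity
\[
\chi\equiv(1-\beta)\xi_t+(1+\beta)(m-\eta)
=e^{\sigma[\varphi]}\cB z+O(\eps)\eta .
\]
We have $(1-\beta)\xi_\parallel=2m-(1+\beta)\eta-\chi$. Hence $|\xi|^2+\eta^2$ is
comparable to $m^2+|\Pi\xi_x|^2+\eta^2+\chi^2$, and
\[
j_0=\frac{(3+\beta)m^2+(1+\beta+2\beta^2)\eta^2-4(1+\beta)m\eta}{1-\beta}
+b|\Pi\xi_x|^2+O\bigl(|\chi|(|m|+|\eta|+|\chi|)\bigr).
\]
The mixed term is a derivative along the front:
$m\eta=\frac{\sigma}{2}\partial_\tau([\zeta]^2)$. After integration by parts, its
contribution to $\int_\Omega\beta j_0\,dx$ is
$O(\sigma^{-1})\int_\Omega\eta^2dx$ plus a negligible term. The coefficients of
$m^2$, $\eta^2$ and $|\Pi\xi_x|^2$ are bounded below by a positive constant
independent of $\eps$ and $\Lambda$. For small $\eps$ and large $\sigma$ it follows
that, up to a negligible term,
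\[
\int_\Omega j\,dx\ge c_3|[z]|_1^2-C|\cB z|_0^2,\qquad c_3>0 .
\]
Together with \eqref{E:basic}, this proves \eqref{E:carlS}.
\end{proof}

The numbers $\eps$ and $\Lambda$ are now fixed. According to \eqref{E:traces}, the
converted wave carries only the derivatives of $f$ orthogonal to the rays. The
term $\eps y_1$ in $\psi$ allows us to recover $f$ and its full gradient from
them.

\begin{lemma}\label{L:elementary}
If $h(x)$ and $z(t,x)$ are admissible, and $z$ is extended by zero to $s<0$, then
\[
\sigma|h|_1\lesssim|\nabla^\perp h|_1,\qquad
\sigma\|h\|^2\lesssim|h|_0^2,\qquad
\sigma^2\|\partial_t^{-1}z\|^2\lesssim\|z\|^2,
\]
where the first inequality is understood after squaring both sides.
\end{lemma}

\begin{proof}
Let $\partial_*=\nabla y_1\cdot\nabla=\nabla y_1\cdot\nabla^\perp$. The function
$\partial_*[\varphi]=(1+2\Lambda r)\eps|\nabla y_1|^2$ has a positive lower bound
on $\Omega$. Integrating the divergence of $e^{2\sigma[\varphi]}h^2\nabla y_1$
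over $\Omega$, we find $\sigma^2|h|_0^2\lesssim|\partial_*h|_0^2$. Apply this to
$h$ and to the components of $\nabla h$, and note that
$|\partial_*\nabla h|\le C(|\nabla\nabla^\perp h|+|\nabla h|)$. This gives the
first inequality. The second follows by integrating $e^{-2\eps\sigma s}$ in $s$.
The third is Young's inequality for convolution with $H(s)e^{-\eps\sigma s}$.
\end{proof}

\section{Uniqueness of the shear modulus}\label{S:unique}

We first show that if $f$ and $w$ vanish beyond a level surface of $\psi$, then
$f$ also vanishes in a layer on the other side of it.

\begin{prop}\label{P:layer}
Suppose that $f$ and the components of $w$, defined by \eqref{E:difference}, are
admissible for some $\psi_0$. Then $f=0$ in $B\cap\{\psi>\psi_0-\gamma\}$.
\end{prop}

\begin{proof}
The functions $Y$, $E$, $v$ of Proposition~\ref{P:front} are admissible as well,
and we apply the estimates of Section~\ref{S:carleman} to their components. Put
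$\cF=|\nabla^\perp f|_1^2$. By Lemma~\ref{L:elementary},
\begin{equation}\label{E:fbounds}
|f|_1^2\lesssim\sigma^{-2}\cF,\qquad\|f\|_1^2\lesssim\sigma^{-3}\cF,\qquad
\|\Phi\|^2\lesssim\sigma^{-1}\cF .
\end{equation}

We begin with the pressure part. Behind the front,
$\nabla\curl v=\partial_t^{-1}\nabla W-\nabla\tau\otimes[W]$, where $\nabla W$ is
the classical derivative and $[W]=\ell_1f$. Hence
\[
\|\nabla\curl v\|^2\lesssim\sigma^{-2}\|\nabla W\|^2+\sigma^{-3}\cF .
\]
Apply \eqref{E:carlP} to $E$, using \eqref{E:ineqE} and $[E]=\ell_0f$. Apply
\eqref{E:carlS} to $v$, using \eqref{E:ineqv} and $\cB v=0$. After absorbing the
lower order terms we get
\[
\sigma\|E\|_1^2\lesssim\sigma^{-2}\|\nabla W\|^2+\|v\|_1^2+\sigma^{-1}\cF,\qquad
\sigma\|v\|_1^2\lesssim\|E\|_1^2+\sigma^{-3}\cF .
\]
Since $w=v_t$ and $D=E_t-q'_tf$, these two inequalities imply
\begin{equation}\label{E:Dw}
\|D\|^2+\sigma^2\|w\|^2\lesssim\sigma^{-2}\|\nabla W\|^2+\sigma^{-1}\cF .
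\end{equation}

Next, multiply the identity
\[
|\nabla w|^2=|W|^2+D^2+\dv\bigl((w\cdot\nabla)w-Dw\bigr)
\]
by $e^{2\sigma\varphi}$ and integrate over $Q$. There is no contribution from
$\Gamma$, because $[w]=0$. Thus
$\|\nabla w\|^2\lesssim\|W\|^2+\|D\|^2+\sigma^2\|w\|^2$. From
$W=Y+\kappa\times w-qf$ we have
\[
\|W\|^2\lesssim\|Y\|^2+\|w\|^2+\|f\|^2,\qquad
\|\nabla W\|^2\lesssim\|Y\|_1^2+\|\nabla w\|^2+\|w\|^2+\|f\|_1^2 .
\]
Combining these three bounds with \eqref{E:Dw}, and absorbing $\|w\|^2$ and
$\sigma^{-2}\|\nabla w\|^2$, we obtain
\begin{equation}\label{E:closed}
\|\nabla W\|^2+\|\nabla w\|^2+\sigma^2\|w\|^2
\lesssim\|Y\|_1^2+\sigma^{-1}\cF .
\end{equation}

Now apply \eqref{E:carlS} to $Y$. By \eqref{E:traces} and \eqref{E:fbounds},
$\sigma|\cB Y|_0^2\lesssim\sigma^{-1}\cF$. Therefore \eqref{E:ineqY} and
\eqref{E:closed} give
\[
\sigma\|Y\|_1^2+\sigma|[Y]|_1^2\lesssim\|Y\|_1^2+\sigma^{-1}\cF,
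\]
so that $|[Y]|_1^2\lesssim\sigma^{-2}\cF$. Since
$\nabla^\perp f=-\omega\times(\omega\times\nabla f)$, the first relation in
\eqref{E:traces} yields
\[
\cF\lesssim|[Y]|_1^2+|f|_1^2\lesssim\sigma^{-2}\cF .
\]
Thus $\cF$ is negligible, and by \eqref{E:fbounds}
\[
\int_\Omega e^{2\sigma[\varphi]}f^2\,dx=O(\sigma^Ne^{-2\gamma\sigma}).
\]
Letting $\sigma\to\infty$, we see that $f=0$ at the points of $\Omega$ where
$[\varphi]>-\gamma$. These include all points of $B$ with $-\gamma<r<0$, because
$[\varphi]\ge r$ and $\gamma<\eps/\Lambda$. For $r\ge0$ the function $f$ vanishes
by admissibility and continuity.
\end{proof}

To carry the data from $O$ to the support of $f$ we use the unique continuation
theorem of Eller, Isakov, Nakamura and Tataru \cite{EINT}: \emph{if a smooth
solution of $\cL w=0$ vanishes on one side of a smooth hypersurface that is
non-characteristic for both $\Box_a$ and $\Box_b$, then it vanishes in a
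neighborhood of the hypersurface.} Here it is essential that the coefficients do
not depend on $t$. The next lemma is a standard consequence (cf.\ \cite{ET}).

\begin{lemma}\label{L:ucp}
Let $c_0=\min\sqrt b$, and suppose that $w=0$ on $(-\infty,T)\times O$. If $x$ can
be joined to a point of $O$ by a path of length $l$ that avoids
$\operatorname{supp}f$, then $w$ vanishes near $(t,x)$ for all $t<T-4l/c_0$.
\end{lemma}

\begin{proof}
Off $\operatorname{supp}f$ we have $\cL w=0$. It suffices to prove the claim for
convolutions of $w$ in $t$ with test functions supported in $(0,1)$. These are
smooth off $\operatorname{supp}f$ by elliptic regularity, so we may assume that
$w$ is smooth there. Let
\[
t_*(x)=\inf\{t:(t,x)\in\operatorname{supp}w\}\in[-R,\infty].
\]
Suppose that the closed ball of radius $2\varrho$ about $x_0$ avoids
$\operatorname{supp}f$, and put
\[
h(x)=\frac{8\varrho^2}{c_0(2\varrho-|x-x_0|)} .
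\]
If $\operatorname{supp}w\cap\{|x-x_0|<2\varrho\}$ is not empty, then $t+h(x)$
attains a minimum on it. For $x\ne x_0$ we have $|\nabla h|\ge2/c_0$, so the level
sets of $t+h$ are non-characteristic for both operators. By unique continuation,
the minimum can be attained only at $x=x_0$. Hence, for $|x-x_0|\le\varrho$,
\[
t_*(x)\ge t_*(x_0)+h(x_0)-h(x)\ge t_*(x_0)-4|x-x_0|/c_0 .
\]
The same is trivially true if the intersection is empty. It remains to iterate
along the path, starting from $t_*\ge T$ on $O$.
\end{proof}

We can now prove the main result. Fix a point $x_*\in O$ and set
\[
l_0=(T_0+R)\max\sqrt a+\pi R+|x_*| .
\]

\begin{theorem}\label{T:main}
Let $(\rho,M,\mu)$ and $(\rho,M,\tilde\mu)$ be smooth media as in the
Introduction, and let the ray condition hold (as it always does when $M=\rho$).
Let $u$ and $\tilde u$ be the corresponding solutions of \eqref{E:lame},
\eqref{E:incident}. If
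\[
u=\tilde u\quad\text{on }(-\infty,T)\times O,\qquad
T\ge T_0+\frac{4l_0}{\min\sqrt{\mu/\rho}},
\]
then $\mu=\tilde\mu$.
\end{theorem}

\begin{proof}
Suppose that $f=\mu-\tilde\mu$ is not zero. Its support lies in a closed ball
$B_1\subset B$ centered at the origin. Let $\psi_0$ be the maximum of $\psi$ on
$\operatorname{supp}f$, and let $K=B_1\cap\{\psi\le\psi_0\}$.

Every point $x\in B\setminus K$ can be joined to $x_*$ by a path of length at
most $l_0$ that avoids $\operatorname{supp}f$. Indeed, if $x\notin B_1$, we move
radially to $\partial B$. If $\psi(x)>\psi_0$, we follow the pressure ray through
$x$ forward. Along this ray $y_1$ is constant and $\tau$ increases, so $\psi$
stays above $\psi_0$. The ray reaches $\partial B$ within the length
$(T_0+R)\max\sqrt a$, because $-R\le\tau<T_0$ on the compact set $\overline B$.
In both cases we continue along $\partial B$, and then radially to $x_*$.

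By Lemma~\ref{L:ucp}, $w=0$ for $t<T_0$ and $x\in B\setminus K$. Thus $f$ and $w$
are admissible. Proposition~\ref{P:layer} shows that $\psi\le\psi_0-\gamma$ on
$\operatorname{supp}f$, which contradicts the choice of $\psi_0$.
\end{proof}

\begin{corollary}\label{C:far}
Let the two media be as in Theorem~\ref{T:main}. Suppose that their pressure and
shear far field patterns for the incident wave $e^{ikx_3}e_3$ agree for all $k$ in
a non-empty open subinterval of $(0,\infty)$, and for all observation directions
in a non-empty open subset of the sphere. Then $\mu=\tilde\mu$.
\end{corollary}

\begin{proof}
We use two classical facts of elastic scattering theory (see, e.g., \cite{Leis}).
First, the far field patterns are real-analytic on the sphere and, by Rellich's
lemma, they determine $\hat u(k,\cdot)$ outside $B$. Second, by the limiting
absorption principle, the function
\[
k\mapsto-ik\int e^{ikt}u(t,\cdot)\,dt,
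\]
holomorphic in $\operatorname{Im}k>0$ with values in $L^2_{\mathrm{loc}}$, extends
continuously to $k>0$, where it equals $\hat u(k,\cdot)$. Consequently, the
difference of these functions for the two media, restricted to the exterior of
$B$, has zero boundary values on an interval. It therefore vanishes identically.
Hence $u=\tilde u$ outside $B$ for all $t$, and Theorem~\ref{T:main} applies.
\end{proof}

\begin{remark}
The assumption that $\mu-\mu_0$ has compact support cannot simply be dropped. If
$\rho=M=1$ and $\mu$ depends only on $x_3$, then $H(t-x_3)e_3$ solves
\eqref{E:lame} for all $t$, and the data carry no information about $\mu$.
\end{remark}

\begin{remark}
The proof requires $\beta<1$, and so it does not apply to the scalar fixed angle
problem. It also leaves open the case of a pressure front with caustics, and the
question of whether one wave determines more than one of the coefficients
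$\rho$, $M$, $\mu$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCV} J.~A. Barcel\'o, C.~Castro and M.~C. Vilela, \emph{Live load matrix
recovery from scattering data in linear elasticity}, arXiv:2205.09558.

\bibitem{BY} M.~Bellassoued and M.~Yamamoto, \emph{Lipschitz stability in
determining density and two Lam\'e coefficients}, J. Math. Anal. Appl.
\textbf{329} (2007), 1240--1259.

\bibitem{BK} A.~L. Bukhgeim and M.~V. Klibanov, \emph{Global uniqueness of a class
of multidimensional inverse problems}, Soviet Math. Dokl. \textbf{24} (1981),
244--247.

\bibitem{DDDZ} H.~Diao, Y.~Dong, U.~Durdiev and W.~Zhou, \emph{Fixed-frequency and
finite-time uniqueness in three-dimensional isotropic elasticity with rough
coefficients}, arXiv:2611.07642.

\bibitem{EINT} M.~Eller, V.~Isakov, G.~Nakamura and D.~Tataru, \emph{Uniqueness
and stability in the Cauchy problem for Maxwell and elasticity systems},
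Coll\`ege de France Seminar, Vol.~XIV, Stud. Math. Appl. \textbf{31},
North-Holland, 2002, 329--349.

\bibitem{ET} M.~Eller and D.~Toundykov, \emph{A global Holmgren theorem for
multidimensional hyperbolic partial differential equations}, Appl. Anal.
\textbf{91} (2012), 69--90.

\bibitem{INY} M.~Ikehata, G.~Nakamura and M.~Yamamoto, \emph{Uniqueness in inverse
problems for the isotropic Lam\'e system}, J. Math. Sci. Univ. Tokyo \textbf{5}
(1998), 627--692.

\bibitem{IIY} O.~Imanuvilov, V.~Isakov and M.~Yamamoto, \emph{An inverse problem
for the dynamical Lam\'e system with two sets of boundary data}, Comm. Pure Appl.
Math. \textbf{56} (2003), 1366--1382.

\bibitem{IK} A.~D. Ionescu and S.~Klainerman, \emph{Uniqueness results for
ill-posed characteristic problems in curved space-times}, Comm. Math. Phys.
\textbf{285} (2009), 873--900.

\bibitem{KK} F.~C. Karal and J.~B. Keller, \emph{Elastic wave propagation in
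homogeneous and inhomogeneous media}, J. Acoust. Soc. Amer. \textbf{31} (1959),
694--705.

\bibitem{LMOSZ} M.~Lassas, S.~Ma, L.~Oksanen, M.~Salo and J.~Zhai,
\emph{Determination of an anisotropic perturbation in elastic inverse
scattering}, arXiv:2604.27390.

\bibitem{Leis} R.~Leis, \emph{Initial Boundary Value Problems in Mathematical
Physics}, Teubner and Wiley, 1986.

\bibitem{MPS} S.~Ma, L.~Potenciano-Machado and M.~Salo, \emph{Fixed angle inverse
scattering for sound speeds close to constant}, arXiv:2109.07761.

\bibitem{MY} J.~R. McLaughlin and J.-R. Yoon, \emph{Unique identifiability of
elastic parameters from time-dependent interior displacement measurement},
Inverse Problems \textbf{20} (2004), 25--45.

\bibitem{ORS1} L.~Oksanen, Rakesh and M.~Salo, \emph{Rigidity in fixed angle
inverse scattering for Riemannian metrics}, arXiv:2410.06864.

\bibitem{ORS2} L.~Oksanen, Rakesh and M.~Salo, \emph{Fixed angle inverse
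scattering with non-constant velocity}, preprint, 2025.

\bibitem{OpenAI} OpenAI, \emph{Global uniqueness for the smooth isotropic
elasticity inverse problem}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{RS} Rakesh and M.~Salo, \emph{The fixed angle scattering problem and wave
equation inverse problems with two measurements}, Inverse Problems \textbf{36}
(2020), 035005.

\bibitem{Sarvazyan} A.~P. Sarvazyan, O.~V. Rudenko, S.~D. Swanson, J.~B. Fowlkes
and S.~Y. Emelianov, \emph{Shear wave elasticity imaging: a new ultrasonic
technology of medical diagnostics}, Ultrasound Med. Biol. \textbf{24} (1998),
1419--1435.

\bibitem{St} P.~Stefanov, \emph{Generic uniqueness for two inverse problems in
potential scattering}, Comm. Partial Differential Equations \textbf{17} (1992),
55--68.

\bibitem{SU09} P.~Stefanov and G.~Uhlmann, \emph{Thermoacoustic tomography with
variable sound speed}, Inverse Problems \textbf{25} (2009), 075011.

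\bibitem{SU13} P.~Stefanov and G.~Uhlmann, \emph{Recovery of a source term or a
speed with one measurement and applications}, Trans. Amer. Math. Soc.
\textbf{365} (2013), 5737--5758.

\bibitem{SUV} P.~Stefanov, G.~Uhlmann and A.~Vasy, \emph{Local recovery of the
compressional and shear speeds from the hyperbolic DN map}, Inverse Problems
\textbf{34} (2018), 014003.

\bibitem{Tataru} D.~Tataru, \emph{Carleman estimates and unique continuation for
solutions to boundary value problems}, J. Math. Pures Appl. \textbf{75} (1996),
367--408.

\end{thebibliography}
\end{document}
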